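\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\lda}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\check R}
\newcommand{\Res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
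\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\begin{center}
\textbf{\Large Quantization of Non Skew-Symmetric $r$-Matrices\\[0.5ex] and of the $N$-Reflection Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
We give a criterion for a non-degenerate classical $r$-matrix of a simple Lie algebra to be the linearization of a quadratic Freidel--Maillet bracket. Apart from Belavin's $r$-matrices, the twist function must be the inverse square root of a polynomial of degree at most four, and the remaining conditions are local. For $r$-matrices of parahoric type, each singular point has a weight $0$, $1$ or $2$, and a quadratic bracket exists after rescaling if and only if the total weight is at most four. For $\fsl_n$ with inner twists, the same inequality is necessary and sufficient for a quantization. We construct it at finite $\hbar$, together with commuting transfer matrices. As an application, we quantize the rational $N$-reflection $r$-matrices of Caudrelier and Cramp\'e for all $N$, the polyhedral Gaudin models, and the $\ZZ_4$ and $\ZZ_6$ foldings of Belavin's $r$-matrix. The $\ZZ_3$ folding has no such quantization for $n\geq4$.

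\section{Introduction}

The Poisson structure of a Lax matrix is commonly written in the form \cite{BV,Maillet}
\begin{equation}\label{eq:lin}
\{L_1(\lda),L_2(\mu)\}=[r_{12}(\lda,\mu),L_1(\lda)]-[r_{21}(\mu,\lda),L_2(\mu)]\,,
\end{equation}
where $r$, not necessarily skew-symmetric, solves the classical Yang--Baxter equation
\begin{equation}\label{eq:cybe}
[r_{12}(\lda,\mu),r_{13}(\lda,\nu)]+[r_{12}(\lda,\mu),r_{23}(\mu,\nu)]-[r_{13}(\lda,\nu),r_{32}(\nu,\mu)]=0\,.
\end{equation}
If $r$ is skew-symmetric, the quantum inverse scattering method replaces \eqref{eq:lin} by the $RTT$ relation. If $r$ is a $\ZZ_2$ folding of a skew-symmetric solution, it uses Sklyanin's reflection algebra \cite{Sk}. Both are instances of the general quadratic algebra of Freidel and Maillet \cite{FM},
\begin{equation}\label{eq:FM}
A_{12}(\lda,\mu)\,T_1(\lda)\,B_{12}(\lda,\mu)\,T_2(\mu)=T_2(\mu)\,C_{12}(\lda,\mu)\,T_1(\lda)\,D_{12}(\lda,\mu)\,,
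\end{equation}
which also governs lattice regularizations of non-ultralocal field theories.

The question addressed here is which solutions of \eqref{eq:cybe} come from such an algebra. Semenov-Tian-Shansky and Sevostyanov \cite{STS} studied it for affine Lie algebras with their standard invariant form. They obtained families with constant $B$ and $C$, and pointed out the difficulty of deciding the question for a given $r$. Further examples, with $\ZZ_2$ and $\ZZ_4$ gradings, were quantized in \cite{DMV}. Caudrelier and Cramp\'e \cite{CC} produced solutions of \eqref{eq:cybe} from their $N$-reflection equation and asked for a quantization in the sense of \cite{Sk,FM}.

In Section \ref{sec:def}, we define the classical version of the problem, which we call finding a quadratic lift of $r$. In Section \ref{sec:class}, we describe all the lifts of any non-degenerate $r$ by local data on a double cover of its spectral curve (Theorem \ref{th:quartic}). For $r$-matrices of parahoric type, this reduces the existence problem to one inequality (Theorem \ref{th:weight}). Both results hold for every simple Lie algebra. In Section \ref{sec:quant}, we prove for $\fsl_n$ with inner twists that the inequality is also sufficient at the quantum level (Theorem \ref{th:quant}), and we construct the spin chains. Section \ref{sec:appl} treats the $N$-reflection equation and other examples.

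Several tools are borrowed. The passage to $\fg\oplus\fg$ is used in \cite{STS}, and the role of Lagrangian subalgebras is modelled on Drinfeld's theory of Poisson homogeneous spaces \cite{Dr}. The curve of an $r$-matrix comes from \cite{Os,BG,Ab}. Quantum $R$-matrices were obtained from bundles and orders on curves of genus one by Polishchuk \cite{Po}, see also \cite{BP}.

\section{Quadratic lifts of an $r$-matrix}\label{sec:def}

Let $\fg$ be a simple complex Lie algebra with invariant form $(\ ,\ )$ and Casimir element $\Omega$. By an $r$-matrix we mean a germ of a meromorphic solution of \eqref{eq:cybe} with values in $\fg\otimes\fg$, non-degenerate at a generic point. Near a generic point of the diagonal there is a coordinate $u$ in which \cite{Ab}
\begin{equation}\label{eq:pole}
r(u,v)=\frac{\Omega}{u-v}+\text{regular terms}\,.
\end{equation}
We call $\omega=du$ the \emph{twist form}. Writing $\omega=\varphi(\lda)d\lda$ gives the usual twist function $\varphi$. A \emph{rescaling} $r\mapsto f(v)r$ preserves \eqref{eq:cybe} and replaces $\omega$ by $\omega/f$. We identify $r$-matrices related by a change of coordinate or by an $\operatorname{Aut}(\fg)$-valued gauge transformation, but we keep track of rescalings.

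\subsection{Definitions}

\begin{defi}
A quadratic lift of $r$ is a quadruple of meromorphic germs $a,b,c,d$ with values in $\fg\otimes\fg$ such that $a-c=d-b=r$ and such that the function $\rho$ with blocks
\begin{equation}\label{eq:blocks}
\rho^{++}=a\,,\qquad \rho^{+-}=c\,,\qquad \rho^{-+}=-b\,,\qquad \rho^{--}=-d
\end{equation}
is a skew-symmetric solution of \eqref{eq:cybe} for $\fg\oplus\fg$.
\end{defi}
The conditions on $\rho$ are those of \cite{FM} for
\begin{equation}\label{eq:quad}
\{T_1,T_2\}=a\,T_1T_2+T_1\,b\,T_2-T_2\,c\,T_1-T_1T_2\,d
\end{equation}
to be a Poisson bracket. The remaining condition says that this bracket vanishes at $T=1$ and that its linearization there is \eqref{eq:lin}.

\begin{defi}\label{def:quant}
A quantization of $r$, in a faithful representation of $\fg$, is a quadruple of matrices $A,B,C,D=1+O(\hbar)$ with the following properties, where the index $i$ carries the spectral parameter $\lda_i$. The products $A_{12}A_{21}$ and $D_{12}D_{21}$ are scalar, $B_{12}=C_{21}$, $AB=CD$, and
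\begin{align*}
A_{12}A_{13}A_{23}&=A_{23}A_{13}A_{12}\,,& A_{12}C_{13}C_{23}&=C_{23}C_{13}A_{12}\,,\\
D_{12}D_{13}D_{23}&=D_{23}D_{13}D_{12}\,,& D_{12}B_{13}B_{23}&=B_{23}B_{13}D_{12}\,.
\end{align*}
The coefficients of $\hbar$ lie in $(\fg\oplus\CC1)^{\otimes2}$, and their components $a,b,c,d$ in $\fg\otimes\fg$ satisfy $a-c=r$.
\end{defi}
These are the consistency conditions of \eqref{eq:FM}, together with the requirement that $T=1$ be a solution. Any invertible numerical solution $k$ is brought to $1$ by replacing $T$ with $Tk^{-1}$, so reflection algebras with a $k$-matrix are included. Expanding to order $\hbar^2$ shows that \emph{a quantization gives a quadratic lift}.

\subsection{The curve of an $r$-matrix}\label{sec:curve}

Let $X$ be a compact Riemann surface, $K$ its field of meromorphic functions and $\fg_K$ a $K$-form of $\fg$. We write $\fg_p$ for the completion of $\fg_K$ at $p\in X$, $s$ for a local parameter at $p$, and $\fg_\bA$ for the restricted product of the $\fg_p$. A \emph{lattice} in $\fg_p$ or $\fg_\bA$ is a $\CC$-subspace lying between two finitely generated modules of full rank over $\CC[[s]]$, respectively over the integral adeles. We consider triples $(X,\fg_K,\fa)$, where $\fa$ is a lattice and a Lie subalgebra such that
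\begin{equation}\label{eq:split}
\fg_\bA=\fg_K\oplus\fa\,.
\end{equation}
Outside finitely many \emph{special points}, $\fa$ has a direct factor $\fa_p\cong\fg[[s]]$. Take a disc without special points, a trivialization of these Lie algebras over it, and a coordinate $u$. The \emph{Szeg\H{o} kernel} $r(\cdot,v)$ with twist form $du$ is the unique element of $\fg_K\otimes\fg$ which lies in $\fa\otimes\fg$ away from $v$ and has the pole \eqref{eq:pole}. We use three known facts.

\medskip
\noindent(F1) Szeg\H{o} kernels solve \eqref{eq:cybe}, and every $r$-matrix is the Szeg\H{o} kernel of a triple with $X$ of genus $0$ or $1$. In genus $1$, it is a rescaling of a skew-symmetric elliptic $r$-matrix. This is \cite[Theorems A and B, Section 4]{Ab}: our $X$ is the normalization of the curve used there, and $\fa$ is the product of the completed stalks of the sheaf without cohomology.

\medskip
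\noindent(F2) Expanding a series \eqref{eq:pole} in $v$ and taking the span of the first tensor factors gives a bijection with the subspaces of $\fg((u))$ complementary to $\fg[[u]]$. The series solves \eqref{eq:cybe} if and only if the subspace is a subalgebra. It is skew-symmetric if and only if the subspace is isotropic for $\Res(\ ,\ )du$. The same holds for a semisimple Lie algebra with any non-degenerate invariant form. See \cite[Section 1]{Ab} and \cite[Proposition 6.2]{ES}.

\medskip
\noindent(F3) Fix $o\in X$ and let $O\subset K$ be the ring of functions regular outside $o$. A \emph{global lattice} is a subspace of $\fg_K$ lying between two finitely generated $O$-modules of full rank. By strong approximation, closure and intersection with $\fg_K$ are inverse bijections between global lattices and lattices in the adeles away from $o$. By Serre duality, \eqref{eq:split} implies
\begin{equation}\label{eq:serre}
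\fg_\bA\otimes\Omega^1_K=(\fg_K\otimes\Omega^1_K)\oplus\fa^\vee\,,
\end{equation}
where $\Omega^1_K$ is the space of meromorphic $1$-forms and $\fa^\vee$ is the annihilator of $\fa$ for the sum of residues.

\section{Classification of the quadratic lifts}\label{sec:class}

\subsection{The general criterion}

Suppose that $\beta=\omega^{-2}$ extends to a meromorphic section of $T_X^{\otimes2}$. Then $\omega$ becomes single-valued on a smooth, possibly disconnected, double cover $\widetilde X\to X$, and it is odd under the involution $p\mapsto\bar p$. Let $F$ be the algebra of meromorphic functions on $\widetilde X$. We equip $\fg_\bA\otimes_KF$ with the form $\sum_{q\in\widetilde X}\Res_q(\ ,\ )\,\omega$.

\begin{defi}
A $\beta$-extension of $\fa$ is a lattice and subalgebra $\fm\subset\fg_\bA\otimes_KF$ such that $\fm^\perp=\fm$ and $\fm\cap\fg_\bA=\fa$. We define $\beta$-extensions of a lattice subalgebra of $\fg_p$ in the same way.
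\end{defi}

Fix a Cartan subalgebra $\fh\subset\fg$. For a coweight $\delta$ and a variable $t$, put
\[
\Lambda_\delta(t)=\fh[[t]]\oplus\bigoplus_{\alpha}t^{\alpha(\delta)}\fg_\alpha[[t]]\,.
\]

\begin{theo}\label{th:quartic}
Let $r$ be the Szeg\H{o} kernel of $(X,\fg_K,\fa)$ with twist form $\omega$.
\begin{enumerate}
\item[(i)] If $r$ has a quadratic lift, then $\beta=\omega^{-2}$ extends to a holomorphic section of $T_X^{\otimes2}$. For $X=\PP^1$, this means
\begin{equation}\label{eq:quartic}
\omega=\frac{dx}{\sqrt{\beta(x)}}\,,\qquad \beta(x)\ \text{a non-zero polynomial of degree at most }4\,.
\end{equation}
At each point $p$ where $\beta$ does not vanish, $\fa$ then has a direct factor $\fa_p\cong\Lambda_0(s)\cap\Lambda_\delta(s)$ for some $\delta$.
\item[(ii)] If $\beta$ is holomorphic on $X$, the quadratic lifts of $r$ are in bijection with the $\beta$-extensions of $\fa$.
\item[(iii)] If moreover $\fa=\prod_p\fa_p$, a lift exists if and only if each $\fa_p$ has a $\beta$-extension.
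\end{enumerate}
\end{theo}

Nothing is assumed about the poles of $a,b,c,d$ or about their global behaviour. These are controlled by the next two lemmas.

\begin{lem}\label{lem:pole}
For any lift, $\rho=(\Omega,-\Omega)/(u-v)+\text{regular terms}$ near a generic point of the diagonal.
\end{lem}
\begin{proof}
Write $\rho=\gamma(v)(u-v)^{-m}+\cdots$ with $\gamma\neq0$. Since $r$ has a pole, $m\geq1$. The leading term of \eqref{eq:cybe} gives $[\gamma_{12}(v),\rho_{13}(v,w)+\rho_{23}(v,w)]=0$. So $\gamma(v)$ is invariant under the Lie algebra generated by the first tensor factors of the $\rho(v,w)$.

This algebra contains the diagonal of $\fg\oplus\fg$, because $\rho^{++}-\rho^{+-}=\rho^{-+}-\rho^{--}=r$ is non-degenerate. If it were the diagonal for generic $v$, skew-symmetry would make the four blocks of $\rho$ equal, and $r$ would vanish. The diagonal is a maximal subalgebra, so $\gamma(v)$ is invariant under $\fg\oplus\fg$. Hence $\gamma=(\gamma_+\Omega,\gamma_-\Omega)$ with scalar $\gamma_\pm$. The two expressions for $r$ and \eqref{eq:pole} now give $m=1$ and $\gamma_\pm=\pm1$.
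\end{proof}

\begin{lem}\label{lem:rank}
Let $W$ and $M$ be global lattices with $[W,M]\subset M$. Let $\pi$ be a skew-symmetric $\CC$-bilinear form on $M$, invariant under $\ad W$. Then the kernel of $\pi$ contains a global lattice.
\end{lem}
\begin{proof}
Let $W_0\subset W$ be an $O$-module of full rank, and let $\mathcal E$ be the span of all non-empty products of operators from $\ad W_0$. It is an $O$-module, and $K\mathcal E=\operatorname{End}_K(\fg_K)$ by Burnside's theorem. Invariance gives
\[
\pi(Sm,m')=\pi(m,S^*m')\qquad(S\in\mathcal E)\,,
\]
where $S^*$ is the adjoint for the $K$-bilinear form $(\ ,\ )$.

Choose an $O$-module $N\subset M$ of full rank, so small that the operators $(m_1,\cdot)\,m_2$ and $(m_1,m_2)\id$ lie in $\mathcal E$ for all $m_1,m_2\in N$. Fix $m_1,m_2\in N$ with $f=(m_1,m_2)\neq0$. For $m_3,m_4\in N$, the operator $(m_1,\cdot)\,m_3$ gives
\[
\pi(fm_3,m_4)=\pi\big(m_2,(m_3,m_4)m_1\big)\,,
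\]
which is symmetric in $m_3,m_4$. The operator $f\id$ gives $\pi(fm_3,m_4)=-\pi(fm_4,m_3)$. Therefore $\pi(fN,N)=0$. Finally, take $h\in O\setminus\{0\}$ with $h\id\in\mathcal E$ and $hM\subset N$. Then $\pi(hfN,M)=\pi(fN,hM)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quartic}]
\emph{Step 1: formal description.} Let $\rho$ be a lift. Take a generic point $o$ and normalize $u(o)=0$. By (F2) and Lemma \ref{lem:pole}, $r$ and $\rho$ define subalgebras
\[
W\subset\fg((u))\,,\qquad \cW\subset(\fg\oplus\fg)((u))=\fg((u))\oplus\eps\,\fg((u))\,,\qquad \eps=(1,-1)\,,
\]
complementary to the Taylor series. Here $W$ is the global lattice defined by $\fa$. The subalgebra $\cW$ is isotropic for the form
\[
\langle f+\eps g,f'+\eps g'\rangle=2\Res\big((f,g')+(g,f')\big)du\,.
\]
The equalities $a-c=d-b=r$ give $W\subset\cW$. Since $\cW$ contains no non-zero Taylor series, $\cW\cap\fg((u))=W$.

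By isotropy, the $\eps$-components of elements of $\cW$ lie in the annihilator $W^\perp$ of $W$. Together with $\fg[[u]]$ they span $\fg((u))$, while $W^\perp\cap\fg[[u]]=0$. So they fill $W^\perp$, which is complementary to $\fg[[u]]$, and $W^{\perp\perp}=W$.

Fix $\omega_0\in\Omega^1_K\setminus\{0\}$ and put $\chi=\omega_0/\omega\in\CC((u))$. Let $M$ be the global lattice of those $m\in\fg_K$ for which $m\omega_0$ lies in $\fa^\vee$ away from $o$. The residue theorem gives $\chi M\subset W^\perp$, and \eqref{eq:serre} gives equality.

\emph{Step 2: $\beta$ is meromorphic.} For $m,m'\in M$, put $\pi(m,m')=\Res(f,m')\,\omega_0$, where $f+\eps\chi m\in\cW$. This is well defined because $f$ is unique modulo $W$. It is skew-symmetric because $\cW$ is isotropic, and it is $W$-invariant because $\cW$ is a subalgebra. By Lemma \ref{lem:rank} and $W^{\perp\perp}=W$, there is a global lattice $N\subset M$ with $\eps\chi N\subset\cW$.

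Taking brackets, we get $\chi^2[N,N]\subset W\subset\fg_K$. Hence $\chi^2\in K$, the section $\beta=\chi^2\omega_0^{-2}$ is meromorphic on $X$, and $F=K\oplus K\eps\chi$.

\emph{Step 3: from a lift to an extension.} If $f+\eps\chi m\in\cW$, its bracket with $\eps\chi N$ shows that $[f,N]\subset M$. Then $\ad f$ is a derivation of $\fg_K$, so $f\in\fg_K$. Thus $\cW$ lies in $\fg_F=\fg_K\otimes_KF$. It contains $W\oplus\eps\chi N$ with finite codimension, so it is a global lattice of $\fg_F$.

Let $\fm$ be the product of its closure away from $o$ with $(\fg\oplus\fg)[[u]]$. By (F3), $\fm$ is a lattice subalgebra complementary to $\fg_F$. Both $\fm$ and $\fg_F$ are isotropic by the residue theorem, so $\fm^\perp=\fm$. The space $\fm\cap\fg_\bA$ contains $\fa$ and meets $\fg_K$ trivially, so it equals $\fa$.

\emph{Step 4: $\beta$ is holomorphic.} Let $q\in\widetilde X$ have local parameter $t$, and let $\Lambda$ be the $\CC[[t]]$-span of the projection of $\fm$ to the completion at $q$. It is a finitely generated module closed under the bracket, so its Killing form takes values in $\CC[[t]]$. Suppose that $\omega$ has order $j\geq0$ at $q$. Then $t^{-j}\Lambda\subset\fm^\perp=\fm$, and so $t^{-j}\Lambda\subset\Lambda$. This forces $j=0$. Thus $\omega$ has no zero on $\widetilde X$, and $\beta$ has no pole on $X$.

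For $j=0$, the same inclusion shows that $\Lambda$ is a direct factor of $\fm$, hence self-dual. The Killing form of $\Lambda/t\Lambda$ is then non-degenerate, and $\Lambda\cong\fg[[t]]$ by rigidity of semisimple Lie algebras. If $\beta(p)\neq0$, this applies to both points above $p$, so $\fa$ has a direct factor $\Lambda\cap\Lambda'$. The Cartan decomposition brings the pair $(\Lambda,\Lambda')$ to $(\Lambda_0,\Lambda_\delta)$. This proves (i).

\emph{Step 5: from an extension to a lift.} Let $\fm$ be any $\beta$-extension. The map $m\mapsto(m-\bar m)\,\omega$ gives an exact sequence
\[
0\to\fg_\bA\to\fg_\bA\otimes_KF\to\fg_\bA\otimes\Omega^1_K\to0\,.
\]
The image of $\fm$ is a lattice with annihilator $\fm^\perp\cap\fg_\bA=\fa$, so it is $\fa^\vee$. The sequence therefore restricts to
\begin{equation}\label{eq:exact}
0\to\fa\to\fm\to\fa^\vee\to0\,,\qquad 0\to\fg_K\to\fg_F\to\fg_K\otimes\Omega^1_K\to0\,.
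\end{equation}
By \eqref{eq:split}, \eqref{eq:serre} and the five lemma, $\fm$ is automatically complementary to $\fg_F$.

So $\fm$ has a Szeg\H{o} kernel $\rho(p,q)$ on $\widetilde X$, with residue $\Omega$ relative to $\omega$. By (F2), its restriction to the two sheets over a generic disc is a skew-symmetric solution of \eqref{eq:cybe} for $\fg\oplus\fg$. The pull-back of $r(\cdot,q)$ lies in $\fm$ except for poles at $q$ and $\bar q$, with residues $\Omega$ and $-\Omega$. By uniqueness,
\begin{equation}\label{eq:fold}
r(p,q)=\rho(p,q)-\rho(p,\bar q)\,.
\end{equation}
With $p$ on either sheet, this is $r=a-c=d-b$. By (F2) and (F3), this construction is inverse to that of Step 3, which proves (ii).

\emph{Step 6: localization.} Given local extensions, take their product, using $\fa_p\times\fa_p$ at the non-special points where $\beta\neq0$. This is a $\beta$-extension of $\fa$.

Conversely, given $\fm$, consider its elements whose components at all $p'\neq p$ lie in $\fg_{p'}$. Their components at $p$ form an isotropic lattice subalgebra $\fm_p$. By \eqref{eq:exact}, it fits into $0\to\fa_p\to\fm_p\to\fa_p^\vee\to0$. Hence $\fm_p^\perp=\fm_p$ and $\fm_p\cap\fg_p=\fa_p$, which proves (iii).
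\end{proof}

\begin{rem}
For $X=\PP^1$, the brackets \eqref{eq:quad} thus fall into five classes, according to the multiplicities of the four zeros of $\beta$. For $(1,1,1,1)$, $(2,1,1)$ and $(3,1)$, the cover $\widetilde X$ is connected, and \eqref{eq:fold} is a $\ZZ_2$ folding of an elliptic, trigonometric or rational $r$-matrix. For $(2,2)$ and $(4)$, it is disconnected. Then $b$ and $c$ have no moving pole, so they are finite sums of products $f(\lda)\otimes g(\mu)$.
\end{rem}

\subsection{$r$-matrices of parahoric type}

Let $\sigma$ be an automorphism of $\fg$ with $\sigma^m=1$, and let $s=t^m$. The associated \emph{parahoric} algebra and its \emph{radical} are the Lie algebras over $\CC[[s]]$
\[
\fp_\sigma=\{f\in\fg[[t]]:\ f(e^{2\pi i/m}t)=\sigma f(t)\}\,,\qquad \fp_\sigma^+=\{f\in\fp_\sigma:\ f(0)=0\}\,.
\]
One has $\fp_\sigma/\fp_\sigma^+=\fg^\sigma$ and $\fp_\sigma^\vee=\fp_\sigma^+\,ds/s$. We say that $r$ is of \emph{parahoric type} if $X=\PP^1$ and $\fa=\prod_p\fa_p$ with every $\fa_p$ parahoric.

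\begin{defi}
A parahoric algebra $\fp$ has weight $w=0$ if $\fp\cong\Lambda_0(s)\cap\Lambda_\delta(s)$ for some $\delta$. Otherwise, it has weight $w=1$ if
\begin{equation}\label{eq:w1}
\fp\cong\{f\in\Lambda_\delta(t):\ f(-t)=\vartheta f(t)\}\,,\qquad s=t^2\,,
\end{equation}
for some $\delta$ and some diagram automorphism $\vartheta$ with $\vartheta^2=1$. In all other cases it has weight $w=2$.
\end{defi}

\begin{theo}\label{th:weight}
An $r$-matrix of parahoric type has a quadratic lift if and only if its twist form is given by \eqref{eq:quartic}, with $\beta$ vanishing to order at least $w(\fa_p)$ at each $p\in\PP^1$. In particular, some rescaling of $r$ has a quadratic lift if and only if
\begin{equation}\label{eq:four}
\sum_{p\in\PP^1}w(\fa_p)\leq4\,.
\end{equation}
\end{theo}
\begin{proof}
Let $e\geq0$ be the order of $\beta$ at $p$. By Theorem \ref{th:quartic}, we must show that a parahoric $\fp$ has a $\beta$-extension if and only if $e\geq w(\fp)$. Locally, write $\omega=ds/y$, where $y^2\in s^e\CC[[s]]^\times$.

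If $e\geq2$, then $\fp\oplus(y/s)\fp^+$ is a $\beta$-extension. If $e=0$, Step 4 above shows that the extensions are the products of two self-dual Lie algebras over $\CC[[s]]$ with intersection $\fp$. They exist exactly when $w=0$.

Let $e=1$. Then $\omega$ is regular and non-zero in the coordinate $t=\sqrt s$. By Step 4, an extension is a self-dual Lie algebra $\Lambda\cong\fg[[t]]$ with $\Lambda\cap\fg_p=\fp$. Clearly \eqref{eq:w1} provides one.

Conversely, let $\Lambda$ be given. By \cite[Chapter 8]{Kac}, we can identify $\fg_p$ with the loop algebra twisted by a diagram automorphism $\vartheta$, in such a way that $\fp\supset\fh^\vartheta$. As $\fg_p$ splits over $\CC((t))$, we have $\vartheta^2=1$. The algebra $\Lambda$ is the sum of its weight spaces for $\fh^\vartheta$, and the centralizer of $\fh^\vartheta$ in $\fg$ is $\fh$. The zero weight space $\Lambda\cap\fh((t))$ is self-dual, and its elements have integral eigenvalues, so it is $\fh[[t]]$. Hence
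\[
\Lambda=\fh[[t]]\oplus\bigoplus_\alpha t^{n_\alpha}\fg_\alpha[[t]]\,,\qquad n_{-\alpha}=-n_\alpha\,,\qquad n_{\alpha+\alpha'}\leq n_\alpha+n_{\alpha'}\,.
\]
These relations make $n$ additive. So $\Lambda=\Lambda_\delta(t)$ and \eqref{eq:w1} holds.

It remains to see that weight $0$ also implies \eqref{eq:w1}. If $\fp=\Lambda_0(s)\cap\Lambda_\delta(s)$, the inclusion $\fp^\vee\subset\fp\,ds/s$ gives $|\alpha(\delta)|\leq1$ for all roots. Then $\fp=\Lambda_\delta(t)\cap\fg((t^2))$.
\end{proof}

\begin{prop}\label{pro:w}
(a) If $\sigma$ is a non-trivial involution and $\fg^\sigma$ is semisimple, then $w(\fp_\sigma)=1$.

\noindent(b) If $\fg=\fsl_n$ and $\sigma=\Ad k$, then $w(\fp_\sigma)=0$ if $k$ has at most two distinct eigenvalues, and $w(\fp_\sigma)=2$ otherwise.
\end{prop}
\begin{proof}
(a) The algebra $\fg[[t]]$ is an extension for $e=1$, so $w\leq1$. In weight $0$, the quotient $\fp/\fp^+$ is the centralizer of $\delta$, which is $\fg$ or has a non-trivial centre.

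(b) Let $k$ have $j$ distinct eigenvalues. Then $\fp_\sigma$ is isomorphic to the algebra of traceless matrices over $\CC[[s]]$ which are block triangular modulo $s$, with $j$ blocks. For $j\leq2$, it has weight $0$. Conversely, if \eqref{eq:w1} holds, then $\vartheta=1$ because $\fg_p$ is split. In that case \eqref{eq:w1} is the parahoric algebra of $\exp(\pi i\ad\delta)$, an inner automorphism of order at most two. The centre of $\fp/\fp^+$, of dimension $j-1$, then has dimension at most one.
\end{proof}

\section{Quantization and integrable spin chains}\label{sec:quant}

In this section $\fg=\fsl_n$ with the trace form, $X=\PP^1$ and $\fg_K=\fsl_n(K)$. By Tsen's theorem, the last condition holds for every inner form. We denote by $P$ the permutation operator of $\CC^n\otimes\CC^n$.

\begin{theo}\label{th:quant}
Suppose that $\fa=\prod_p\fa_p$, where each $\fa_p$ is a parahoric algebra or the radical of one. Let $\omega$ be given by \eqref{eq:quartic}, where $\beta$ vanishes to order at least $w(\fa_p)$ at the points of the first kind, and to order exactly $2$ at those of the second kind. Then $r$ has a quantization in $\CC^n$, holomorphic in $\hbar$ near $0$.

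In particular, for parahoric type, $r$ has a quantization if and only if it has a quadratic lift. Some rescaling of $r$ has a quantization if and only if \eqref{eq:four} holds.
\end{theo}

\subsection{Construction of the quantum matrices}

Let $Y$ be the double cover $y^2=\beta(x)$ of $\PP^1$, with its singular points kept. It is a connected reduced curve of arithmetic genus one. Its normalization is $\widetilde X$, and $\omega$ generates its dualizing sheaf.

We first realize a $\beta$-extension inside an \emph{associative} algebra. In a suitable local frame, the parahoric algebra at $p$ is the traceless part of the algebra $H\subset\Mat_n[[s]]$ of matrices which are block triangular modulo $s$. Let $J$ be the Jacobson radical of $H$, and let $e$ and $y$ be as in the proof of Theorem \ref{th:weight}. If $e\leq1$, there are at most two blocks, and $H=\Mat_n[[s]]\cap s^\delta\Mat_n[[s]]s^{-\delta}$ for a diagonal matrix $\delta$ with entries $0$ and $1$. When $\fa_p$ is parahoric, put
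\[
\cM_p=\begin{cases}
\Mat_n[[s]]\times s^\delta\Mat_n[[s]]s^{-\delta}&\text{if }e=0\,,\\
t^\delta\Mat_n[[t]]t^{-\delta}\,,\quad t^2=s\,,&\text{if }e=1\,,\\
H\oplus(y/s)J&\text{if }e\geq2\,.
\end{cases}
\]
When $\fa_p$ is a radical, $Y$ has a node above $p$. Let $I_-$ and $I_+$ be the subalgebras of $H$ whose diagonal blocks are lower, respectively upper, triangular modulo $s$, and put
\begin{equation}\label{eq:rad}
\cM_p=\{(m,m')\in I_-\times I_+:\ m'_{ii}(0)=m_{i+1,i+1}(0)\ \text{ for } i\in\ZZ_n\}\,.
\end{equation}
In each case $\cM_p$ is an associative algebra containing the functions on $Y$. It is its own annihilator for $\sum\Res\tr(mm')\,\omega$, since $H$ and $J$ are each other's annihilators for $ds/s$. The traceless part of $\cM_p\cap\Mat_n((s))$ is $\fa_p$.

The $\cM_p$ define a sheaf of algebras $\cM$ on $Y$. Self-duality gives $\tr\cM\subset\cO_Y$, so $\cM=\cO_Y\oplus\cM^0$ with $\cM^0$ traceless. The completed stalks of $\cM^0$ form a $\beta$-extension of $\fa$. By Step 5, $\cM^0$ has no cohomology, and its Szeg\H{o} kernel $\rho$ satisfies \eqref{eq:fold}.

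Let $\cL$ be a line bundle on $Y$ such that $\cM\otimes\cL$ and $\cM\otimes\cL^2$ have no cohomology. For generic $q\in Y$, let $R_{12}(\cdot,q)$ be the unique section of $(\cM\otimes\cL)\otimes\Mat_n$ whose only pole is simple, at $q$, with residue $P$. Residues are taken relative to $\omega$, and $\cL$ is trivialized locally.

\begin{prop}\label{pro:R}
The product $R_{12}(p,q)R_{21}(q,p)$ is scalar, and
\begin{align}
R_{12}(p,q)R_{13}(p,z)R_{23}(q,z)&=R_{23}(q,z)R_{13}(p,z)R_{12}(p,q)\,,\label{eq:ybe}\\
R_{12}(p,q)R_{21}(q,\bar p)&=R_{12}(p,\bar q)R_{21}(\bar q,\bar p)\,,\label{eq:re1}\\
R_{21}(q,\bar p)R_{12}(p,q)&=R_{21}(\bar q,\bar p)R_{12}(p,\bar q)\,.\label{eq:re2}
\end{align}
\end{prop}
\begin{proof}
By duality, $\cM\otimes\cL^{-1}$ has no cohomology either. Let $R'$ be its kernel. The residue theorem for $\tr_0\big(R_{02}(z,q)R'_{01}(z,p)\big)\omega(z)$ gives $R_{12}(p,q)=-R'_{21}(q,p)$. So, as a function of $q$, the second factor of $R_{12}(p,q)$ is a section of $\cM\otimes\cL^{-1}$, with residue $-P$ at $p$.

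Near the diagonal, write $R_{12}=P/(u-v)+g_{12}(u,v)$. Then
\[
R_{12}(u,v)R_{21}(v,u)=-\frac1{(u-v)^2}+\frac{g_{12}(v,u)-g_{12}(u,v)}{u-v}\,P+\text{regular terms}\,,
\]
whose polar part is scalar. As a function of $p$, the traceless part of the first factor of this product is thus a global section of $\cM^0$, and it vanishes. The same holds for the second factor as a function of $q$. So the product is scalar, and it is not identically zero.

As a function of $p$, the difference of the two sides of \eqref{eq:ybe} is a section of $\cM\otimes\cL^2$ in the first factor, with at most simple poles at $q$ and $z$. Its residues are
\begin{gather*}
P_{12}R_{13}(q,z)R_{23}(q,z)-R_{23}(q,z)R_{13}(q,z)P_{12}=0\,,\\
P_{13}R_{32}(z,q)R_{23}(q,z)-R_{23}(q,z)R_{32}(z,q)P_{13}=0\,.
\end{gather*}
Hence it vanishes.

For \eqref{eq:re1}, fix $p$ and put $\Phi(q)=R_{12}(p,q)R_{21}(q,\bar p)$. The two twists cancel, so the second factor of $\Phi$ is a section of $\cM$. Its poles are $p$ and $\bar p$, with the opposite residues $\mp R_{12}(p,\bar p)P$. Therefore $(\Phi(q)-\Phi(\bar q))\,\omega$ descends to a $1$-form on $\PP^1$ with no pole at the image of $p$. At every point it annihilates $\CC[[s]]1\oplus\fa$, because $\cM$ is isotropic. Its trace is a holomorphic $1$-form on $\PP^1$, hence zero. Its traceless part is zero by \eqref{eq:serre}. The proof of \eqref{eq:re2} is the same, with residues $\mp R_{21}(p,\bar p)P$.
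\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
Choose a generic point $z_0\in Y$ and a local parameter $t$ there with $dt=\omega$. Let $\cL_\hbar$ be the line bundle of functions $f$ such that $e^{\hbar/(nt)}f$ is regular at $z_0$. For small $\hbar$, the sheaf $\cM^0\otimes\cL_\hbar$ has no cohomology by semicontinuity, and its kernel is $\rho+O(\hbar)$.

The cohomology of $\cL_\hbar$ is the kernel and cokernel of a square matrix holomorphic in $\hbar$. If its determinant vanished identically, there would be sections $f_0+\hbar f_1+\cdots$ with $f_0$ a non-zero constant. Then $f_1$ would have a single pole, of residue $-f_0/n$, contradicting the residue theorem. So $\cL_\hbar$ has no cohomology for small $\hbar\neq0$, and it has a scalar kernel $S(p,q)$ of residue $1$, meromorphic in $\hbar$.

Write $S=\hbar^{-m}(f_0+\hbar f_1+\cdots)$ with $f_0\neq0$. The residue at $q$ gives $m\geq0$, and $m=0$ would leave $f_0$ with a single simple pole. So $f_0$ is constant, and the residue theorem for $f_1$ gives $m=1$ and $f_0=n$. Since $P=\Omega+\frac1n1\otimes1$, the scalar part of $R$ is $S/n$. After multiplying $R$ by $\hbar$, which we do from now on, we have
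\begin{equation}\label{eq:limit}
R(p,q)=1+\hbar\big(\rho(p,q)+\text{scalar}\big)+O(\hbar^2)\,.
\end{equation}
For $p,q$ on one sheet above $\lda,\mu$, put
\begin{equation}\label{eq:ABCD}
A=R_{12}(p,q)\,,\quad B=R_{21}(q,\bar p)\,,\quad C=R_{12}(p,\bar q)\,,\quad D=R_{21}(\bar q,\bar p)\,.
\end{equation}
Clearly $B_{12}=C_{21}$, and unitarity is given by Proposition \ref{pro:R}. The four cubic relations of Definition \ref{def:quant} are cases of \eqref{eq:ybe}, and $AB=CD$ is \eqref{eq:re1}. Finally, $a-c=r$ follows from \eqref{eq:limit} and \eqref{eq:fold}. The last statements follow from Theorem \ref{th:weight}.
\end{proof}

\subsection{Transfer matrices and Gaudin limit}

Put $\cR(p,q)=PR(p,q)=P+O(\hbar)$. For small $\hbar$, there is a unique linear form $\kappa_p=\tr+O(\hbar)$ on $\Mat_n$ such that
\[
(\id\otimes\kappa_p)\,\cR(p,\bar p)=1\,.
\]
This way of producing a dual $k$-matrix is known for $R$-matrices of difference form, see \cite{Vl}.

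\begin{prop}
In the algebra \eqref{eq:FM} defined by \eqref{eq:ABCD}, the elements $\mathsf t(p)=\kappa_p(T(p))$ commute.
\end{prop}
\begin{proof}
With $Z(p,q)=T_1(p)\cR(q,\bar p)T_1(q)$, relation \eqref{eq:FM} reads
\begin{equation}\label{eq:Z}
\cR(p,q)\,Z(p,q)\,\cR(\bar q,\bar p)^{-1}=Z(q,p)\,.
\end{equation}
The map $U\otimes V\mapsto U_1\cR(q,\bar p)V_1$ is bijective for small $\hbar$. So we can define linear forms on $\Mat_n^{\otimes2}$ by
\[
\phi_{p,q}\big(U_1\cR(q,\bar p)V_1\big)=\kappa_p(U)\kappa_q(V)\,,\qquad \phi'(Z)=\phi_{q,p}\big(\cR(p,q)Z\cR(\bar q,\bar p)^{-1}\big)\,.
\]
Then $\mathsf t(p)\mathsf t(q)=\phi_{p,q}(Z(p,q))$. By \eqref{eq:Z}, it suffices to show that $\phi'=\phi_{p,q}$.

Consider
\[
\mathsf R_{p,q}=\cR_{23}(p,\bar p)\cR_{12}(p,\bar q)\cR_{34}(q,\bar p)\cR_{23}(q,\bar q)\,.
\]
At $\hbar=0$ it exchanges the pairs of spaces $12$ and $34$. Hence a form $\phi$ on the spaces $34$ is determined by $(\id\otimes\phi)\mathsf R_{p,q}$. The definition of $\kappa$ gives $(\id\otimes\phi_{p,q})\mathsf R_{p,q}=\cR(p,\bar q)$. By \eqref{eq:ybe},
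\[
\cR_{12}(\bar q,\bar p)\cR_{34}(p,q)\,\mathsf R_{p,q}=\mathsf R_{q,p}\,\cR_{12}(p,q)\cR_{34}(\bar q,\bar p)\,,
\]
since both sides are reduced words for the longest element of $S_4$. Multiplying on the right by $\cR_{34}(\bar q,\bar p)^{-1}$ and applying $\id\otimes\phi_{q,p}$, we get
\[
(\id\otimes\phi')\mathsf R_{p,q}=\cR(\bar q,\bar p)^{-1}\cR(q,\bar p)\cR(p,q)\,.
\]
By \eqref{eq:re2}, this equals $\cR(p,\bar q)$.
\end{proof}

Sklyanin's dressing \cite{Sk} uses only \eqref{eq:ybe} and unitarity. Applied to $T=1$, it gives the representation
\[
T(p)=R_{0\ell}(p,z_\ell)\cdots R_{01}(p,z_1)\,R_{10}(z_1,\bar p)\cdots R_{\ell0}(z_\ell,\bar p)
\]
on $(\CC^n)^{\otimes\ell}$. To first order in $\hbar$, the site $i$ contributes $1$ to the residue of $\mathsf t/\hbar$ at $z_i$, by the definition of $\kappa$. Each other site $j$ contributes $\hbar$ times $\rho_{ij}(z_i,z_j)+\rho_{ji}(z_j,\bar z_i)=-r_{ji}(z_j,z_i)$, up to a scalar. Thus
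\[
\hbar^{-1}\Res_{p=z_i}\mathsf t(p)\,\omega=1-\hbar\Big(\sum_{j\neq i}r_{ji}(z_j,z_i)+\text{scalar}\Big)+O(\hbar^2)\,,
\]
and the spin chain is a deformation of the Gaudin model of $r$.

\section{The $N$-reflection equation and other examples}\label{sec:appl}

Let $\zeta=e^{2\pi i/N}$, and let $k(\lda)$ be a generically invertible matrix function. Put $k^{(j)}(\lda)=k(\lda)k(\zeta\lda)\cdots k(\zeta^{j-1}\lda)$ and assume that $k^{(N)}$ is scalar. For the rotation $\tau(\lda)=\zeta\lda$, the $N$-reflection equation of \cite{CC} is
\begin{equation}\label{eq:NRE}
\bar r_{12}(\lda,\nu)k_1(\lda)=k_1(\lda)\bar r_{12}(\zeta\lda,\nu)\,,\qquad
\bar r_{12}(\lda,\nu)=\sum_{j=0}^{N-1}\zeta^j\,k^{(j)}_2(\nu)\,r_{12}(\lda,\zeta^j\nu)\,k^{(j)}_2(\nu)^{-1}\,.
\end{equation}
We ignore multiples of $1\otimes1$ in classical $r$-matrices.

\subsection{Rational $r$-matrix}

For a partition of $\{1,\dots,n\}$ into intervals, write $i\sim j$ if $i$ and $j$ lie in the same interval.

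\begin{prop}\label{pro:rat}
Let $r=P/(\lda-\mu)$, and let $k$ be a rational solution of \eqref{eq:NRE} whose leading coefficient at $\lda=\infty$ is invertible. For $N\geq3$, the matrix $\bar r$ itself has no quadratic lift. For every $N$, a rescaling of $\bar r$ is equivalent, in a coordinate $x=\lda^N-x_0$ and for some partition, to
\begin{equation}\label{eq:normal}
\frac{v}{x-v}\,P+\sum_{i>j,\ i\not\sim j}E_{ij}\otimes E_{ji}\,,
\end{equation}
and this $r$-matrix has a quantization.
\end{prop}
\begin{proof}
Let $X$ be the line with coordinate $\lda^N$, and let $\fg_K$ consist of the $f\in\fsl_n(\CC(\lda))$ with $f(\lda)k(\lda)=k(\lda)f(\zeta\lda)$. This is an inner form of $\fsl_n$. Define $\fa_p$ by regularity at all points above $p$ if $p\neq\infty$, and by vanishing at $\lda=\infty$ if $p=\infty$.

The $\fa_p$ define a vector bundle $\mathcal A$ on $X$ with no non-zero section. By \eqref{eq:NRE}, $\bar r(\cdot,\nu)$ provides $n^2-1$ independent sections of $\mathcal A(1)$. Hence $\mathcal A\cong\cO(-1)^{n^2-1}$, so \eqref{eq:split} holds, and $\bar r$ is the Szeg\H{o} kernel with $\omega=d\lda$. For $N\geq3$, $d\lda^2$ does not descend to $X$, and Theorem \ref{th:quartic} excludes a lift.

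The action of $\ZZ_N$ on $\fg[[\lda^{-1}]]$ can be made constant by averaging, so $\fa_\infty=\fp_\sigma^+$ with $\sigma$ inner. Enlarge $\fa$ to $\fa'$ by replacing $\fp_\sigma^+$ with $\fp_\sigma$. By \eqref{eq:split}, the Lie algebra $\fg_K\cap\fa'$ maps isomorphically onto $\fg^\sigma$, and its elements have constant characteristic polynomials. A Cartan subalgebra of it can therefore be identified with the constant diagonal matrices $\fh\subset\fsl_n(K)$. It normalizes every $\fa_p$ and lies in $\fa_p$ for $p\neq\infty$.

Let $s^{n_p(i,j)}E_{ij}$ generate the root spaces of $\fa_p$. Each root summand of $\mathcal A$ has degree $-1$, so $\sum_pn_p(i,j)=1$. The integers $d_p(i,j)=n_p(i,j)+n_p(j,i)$ are non-negative and satisfy the triangle inequality. Moreover $\sum_pd_p(i,j)=2$ and $d_\infty(i,j)\geq1$.

Thus ``$d_p(i,j)=0$'' defines an equivalence relation. Given two distinct finite points, every pair $i,j$ is equivalent for at least one of them. This is only possible if one of the two relations has a single class. Hence $d_p\equiv0$ at all finite points except at most one, which we place at $x=0$.

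Conjugating by a diagonal rational matrix and reordering the basis, we can arrange that $\fa_p=\fsl_n[[s]]$ for $p\neq0,\infty$, and that $\fa_\infty$ is strictly block lower triangular modulo $s$. The degrees then force $\fa_0$ to be block upper triangular modulo $s$. The Szeg\H{o} kernel for $\omega=dx/x$ is \eqref{eq:normal}, and Theorem \ref{th:quant} applies with $\beta=x^2$.
\end{proof}

This covers the solutions $k(\lda)=\theta+\lda G$, $G^N=1$, of \cite{CC}, for which one can take $x_0=(-\theta)^N$. The quantum matrices can be written explicitly. The curve $Y$ consists of two lines meeting at $0$ and $\infty$. Define $\cL$ by inserting a factor $\xi=e^{-\hbar/n}$ on the right of the gluing condition \eqref{eq:rad}. Solving the gluing conditions entry by entry gives, up to scalar factors,
\[
A=Q+\sum_{i>j}E_{ij}\otimes E_{ji}+\frac{v}{x-v}P\,,\qquad C=Q+\sum_{i>j,\ i\sim j}E_{ij}\otimes E_{ji}\,,
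\]
with $B=C_{21}$ and $D=C^{-1}AB$. Here $Q=(1-\xi^n)^{-1}\sum_{i,j}\xi^{\langle j-i\rangle}E_{ii}\otimes E_{jj}$, and $\langle\ \rangle\in\{0,\dots,n-1\}$ denotes the residue modulo $n$. These matrices are of the kind found in the examples of \cite{STS,DMV}. The next family has three special points.

\subsection{Elliptic $r$-matrix and reduction groups}

Let a finite group $\Gamma$ act faithfully on a compact Riemann surface $Z$, and let it act on $\fg$, as in Mikhailov's reduction scheme \cite{Mik}. Take $X=Z/\Gamma$, with $\fg_K$ the equivariant meromorphic maps $Z\to\fg$ and $\fa$ the equivariant integral adeles. Condition \eqref{eq:split} means that $\fg$ and $\fg\otimes H^1(Z,\cO_Z)$ have no $\Gamma$-invariants. Each $\fa_p$ is then $\fp_\sigma$, where $\sigma$ generates the stabilizer of a point above $p$.

Belavin's $r$-matrix \cite{Be} corresponds to an elliptic curve $Z$ and its group $\Gamma_0\cong\ZZ_n^2$ of $n$-torsion points. This group acts on $\fsl_n$ by conjugation with the Heisenberg matrices $I_\alpha$, $\alpha\in\Gamma_0$. Suppose that multiplication by $\zeta$ is an automorphism of $Z$, with $N\in\{3,4,6\}$. Let $k$ be a constant matrix such that $\Ad k^{-1}$ extends the action to $\Gamma=\Gamma_0\rtimes\ZZ_N$. By uniqueness of the Szeg\H{o} kernel, $r(\lda,\nu)=\zeta\,k_1k_2\,r(\zeta\lda,\zeta\nu)\,k_1^{-1}k_2^{-1}$. So $k$ solves \eqref{eq:NRE}, as in \cite[Remark 3]{CC}, and $\bar r$ is the Szeg\H{o} kernel for $\Gamma$.

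Such a $k$ exists, for instance, for $N=3$ and $n$ prime to $3$. Indeed, $\zeta$ preserves the Weil pairing, so it is implemented by an element of $PGL_n$. The cube of this element centralizes $\Gamma_0$, so it lies in $\Gamma_0$. It is fixed by $\zeta$, so it is trivial.

\begin{prop}
(a) Let $\Gamma$ be a dihedral, tetrahedral, octahedral or icosahedral group acting on $Z=\PP^1$, and on $\fsl_n$ through an irreducible projective representation. Then a rescaling of
\[
r(\lda,\mu)=\sum_{\gamma\in\Gamma}\frac{(\gamma^{-1}\otimes1)\,\Omega}{\gamma(\lda)-\mu}
\]
has a quantization.

\noindent(b) For $N=4$ and $N=6$, a rescaling of the elliptic $\bar r$ has a quantization.

\noindent(c) For $N=3$ and $n\geq4$, no rescaling of the elliptic $\bar r$ has a quadratic lift. In particular, none has a quantization.
\end{prop}
\begin{proof}
In all cases $X=\PP^1$ and there are three branch points. In (a) and (b), one of the stabilizers has order two, so its weight is $0$ by Proposition \ref{pro:w}(b). The total weight is at most $4$, and Theorem \ref{th:quant} applies.

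In (c), each stabilizer is generated by some $\Ad k'$ with $k'^3=1$. It permutes the $n^2$ lines $\CC I_\alpha$ as $\zeta^{\pm1}$ permutes $\Gamma_0$, that is, with at most three fixed points. Hence $|\tr k'|^2\leq3$. If $k'$ had at most two eigenvalues, with multiplicities $m_1+m_2=n$, we would have
\[
|\tr k'|^2=m_1^2-m_1m_2+m_2^2\geq n^2/4\geq4\,.
\]
So all three points have weight $2$, and \eqref{eq:four} fails.
\end{proof}

\subsection{Non-ultralocal field theories}

The vector Landau--Lifshitz equation \cite{GS} and the anisotropic $\fso_n$ Gaudin models \cite{Skr} use the curve on which all $\sqrt{(x-a_i)/(x-a_j)}$ are single-valued, for distinct $a_1,\dots,a_n$. Here $\Gamma$ acts through diagonal sign matrices. There are $n$ special points, each with $\fg^\sigma=\fso_{n-1}$. For $n\geq5$, Proposition \ref{pro:w}(a) gives total weight $n$, so no rescaling of this $r$-matrix has a quadratic lift.

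The $r$-matrix of the principal chiral model is Yang's, rescaled so that $\omega$ is proportional to $(1-\lda^2)\,d\lda/\lda^2$ \cite{Maillet,DMV0}. This form has zeros, so there is no lift. For a symmetric space sigma model, $\omega$ is proportional to $dx/(1-x)^2$ with $x=\lda^2$ \cite{DMV0}. It is regular at $0$ and $\infty$, where one of the two local algebras is a radical. A radical is not of the form $\Lambda_0\cap\Lambda_\delta$, because its Killing form vanishes modulo $s$. By Theorem \ref{th:quartic}(i), there is again no lift. This accounts for the failure, reported in \cite{STS}, to regularize the standard Poisson structure of the sigma model by this method.

\section{Conclusions and outlook}

Every Freidel--Maillet bracket with non-degenerate linearization comes from a double cover of the spectral curve, and for $X=\PP^1$ this cover is $y^2=\beta(x)$ with $\beta$ a quartic. For $r$-matrices of parahoric type, a bracket exists exactly when the four zeros of $\beta$ suffice to cover the weights of the special points. For $\fsl_n$ with inner twists, there is no further obstruction to quantization. The answer to the question of \cite{CC} therefore depends on the solution of the $N$-reflection equation. It is positive, after a necessary rescaling, for the rational solutions of Proposition \ref{pro:rat} and for the elliptic ones with $N=4,6$. It is negative for the elliptic ones with $N=3$ and $n\geq4$.

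Some questions are not settled here. For other Lie algebras and for outer forms, \eqref{eq:four} is necessary for a quantization and sufficient for a quadratic lift, but we have not constructed the quantum matrices. Outside parahoric type, Theorem \ref{th:quartic} leaves a local problem at no more than four points, which we have not solved in closed form. Finally, the negative results concern algebras of the form \eqref{eq:FM}. They do not exclude other deformations, such as dynamical or quasi-Hopf ones, and the elliptic $\ZZ_3$ model is a natural test case for these.

\end{document}
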